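\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{t_{\max}}
\newcommand{\dlim}{\stackrel{d}{\to}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Testing along the whole graphical lasso path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the knots at which connected components merge along the graphical lasso path, for $n$ observations on $p$ variables. Existing null theory describes a fixed number of steps. We prove that under the global null all $p-1$ merges are jointly close, in total variation, to those produced by independent correlations, as soon as $n\ge C\log p$. This gives explicit $p$-values that are asymptotically independent and uniform along the whole path. The conclusion fails for $n\le\frac13\log p$, so the sample size condition is optimal up to a constant.

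We deduce that the $\Exp(1/k)$ law of G'Sell, Taylor and Tibshirani holds exactly when $\limsup k/p\le1/2$, and we find the law that replaces it afterwards. We also treat a growing number of steps in the presence of a growing set of signal variables of arbitrary strength.
\end{abstract}

\section{Introduction}

The graphical lasso \cite{glasso} estimates an inverse covariance matrix from the sample correlation matrix $S$ of $n$ observations on $p$ variables, by maximizing
\[
\log\det\Theta-\Tr(S\Theta)-\rho\sum_{i\ne j}|\Theta_{ij}|.
\]
As $\rho$ is lowered, the connected components of the estimate merge at knots $\tilde\rho_1>\dots>\tilde\rho_{p-1}$. Our subject is the joint null distribution of these knots.

Building on the covariance test for the lasso \cite{lockhart}, G'Sell, Taylor and Tibshirani \cite{gtt} proposed the statistic
\[
T_k=n\tilde\rho_k(\tilde\rho_k-\tilde\rho_{k+1}).
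\]
For independent variables and $\log p/n\to0$, they proved that $T_1\dlim\Exp(1)$, where $\Exp(\beta)$ has mean $\beta$. Subject to a conjecture, they obtained $T_k\dlim\Exp(1/k)$ for fixed $k$. They carried these limits over to a fixed set of strong signal variables.

The case of fixed $k$ is now well understood, since the first few knots are simply the largest correlations. Cai and Jiang \cite{cai} found the law of the largest one. Heiny, Mikosch and Yslas \cite{hmy} proved a Poisson limit for the top of the list, and Arenaza, Samengo and Risau-Gusman \cite{arenaza} obtained the joint law of a fixed number of them uniformly in $n$. The far end of the path is a connectivity threshold, which Hu \cite{hu} determined in all dimensions for the related graph that thresholds signed inner products. These results do not cover the bulk of the path. There the knots are no longer order statistics, and a giant component forms.

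The closest results in total variation concern that related graph at a single threshold. At bounded average degree, Liu, Mohanty, Schramm and Yang \cite{lmsy} showed that it is indistinguishable from an Erd\H os--R\'enyi graph if $n\gg\log^{36}p$, and distinguishable if $n\ll\log^3p$. Du, Mao, Sun, Wu and Xu \cite{du} found the sharp condition for polynomially growing degrees. We consider all thresholds at once, but only the component structure. For this object we show that the right condition is $n\ge C\log p$.

Section \ref{sec:test} defines a $p$-value for every step. Section \ref{sec:null} proves the approximation of the whole path, shows that its hypothesis is optimal in order, derives the law of $T_k$ for every $k$, and treats signal. Section \ref{sec:cluster} restates the results for clustering, and Section \ref{sec:disc} lists what remains open. The supporting lemmas are in the Appendix.

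\section{Significance testing in the graphical lasso}\label{sec:test}

\subsection{The graphical lasso path}

Let the observations be i.i.d.\ Gaussian. After centering and scaling, the variables are unit vectors $X_1,\dots,X_p$ in a space of dimension $d=n-1$, and $S_{ij}=\langle X_i,X_j\rangle$. Under the \emph{global null} the $X_j$ are independent, with the uniform law $\mu$ on the sphere. We use nothing else about the null, so spherically distributed variables are covered too.

Let $\bar F(r)$ be the null probability that $|S_{12}|>r$. Define the \emph{weights}
\[
U(x,y)=\bar F(|\langle x,y\rangle|),\qquad U_{ij}=U(X_i,X_j).
\]
Under the global null, the weights along any fixed forest are independent and uniform on $[0,1]$. Let $G(t)$ be the graph with edges $\{ij:U_{ij}\le t\}$.

By \cite{witten,mazumder}, the components of the graphical lasso estimate at $\rho$ are those of the graph $\{ij:|S_{ij}|>\rho\}$. The knots and the components are therefore encoded by the \emph{dendrogram} $\Dc$, which records the partition into components of $G(t)$ for every $t$.

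\subsection{Testing along the graphical lasso path}

Put $\ell(t)=-\log(1-t)$, $\Lambda_k=\ell(\bar F(\tilde\rho_k))$ and $\Lambda_0=0$. Let $N_k$ be the number of pairs of variables that lie in different components just before step $k$. We propose
\[
P_k=1-\exp\{-N_k(\Lambda_k-\Lambda_{k-1})\}
\]
as a $p$-value for the hypothesis that each true connected component was already contained in an estimated component before step $k$. It is small when the $k$th merge comes early. It is an explicit analogue of the next-entry tests of Fithian, Taylor, Tibshirani and Tibshirani \cite{fithian}. A selective test for a single group found by thresholding, with $n>p$, is given in \cite{saha}.

We write $\Pr$ for the law of the data, and $\Q$ for the model in which all the $U_{ij}$ are independent and uniform. Under $\Q$ the variables $\ell(U_{ij})$ are exponential. By lack of memory, the variables
\begin{equation}\label{eq:E}
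E_k=N_k(\Lambda_k-\Lambda_{k-1}),\qquad 1\le k\le p-1,
\end{equation}
are then i.i.d.\ $\Exp(1)$, and the $P_k$ are i.i.d.\ uniform.

\section{Null behavior}\label{sec:null}

A quantity is \emph{negligible} if it is $O(p^{-D})$ for every fixed $D$. We write $\xi\prec b$, or $\xi=O_\prec(b)$, if $\Pr(|\xi|>p^\eps b)$ is negligible for every $\eps>0$. For deterministic $\xi$ this means $|\xi|\le p^{o(1)}b$. The relation survives maxima over polynomially many variables. If $|\xi|$ and $1/b$ are bounded by powers of $p$, it is equivalent to $\|\xi\|_q\le p^{o(1)}b$ for every fixed $q$. Constants $C,c>0$ may change from line to line.

Let $B(y,t)=\{x:U(x,y)<t\}$, a \emph{cap} of measure $t$. Let $\sigma_{y,u}$ be the uniform law on $\{x:U(x,y)=u\}$. Then $\mu=\int_0^1\sigma_{y,u}\,du$, and $\mu(dy)\sigma_{y,u}(dx)$ is symmetric in $x$ and $y$. We fix
\[
\delta=\tfrac1{20},\qquad L=\lfloor p^{3\delta}\rfloor,\qquad t_+=\frac{1+p^{-\delta}}p,\qquad \tm=\frac{3\log p}p,\qquad \eta=p^{-1/2}.
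\]
The negligible level $u_0$ is defined before Lemma \ref{lem:geom}.

\subsection{Global null, all steps}

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, under the global null, if $p\ge C_0$ and $n\ge C_0\log p$ then
\[
\TV\big(\Pr(\Dc\in\cdot),\,\Q(\Dc\in\cdot)\big)\le p^{-1/100}.
\]
In particular, $(P_1,\dots,P_{p-1})$ is within $p^{-1/100}$ in total variation of a vector of independent uniform variables.
\end{thm}

We will reveal $\Dc$ through about $p$ jumps and compare their intensities under $\Pr$ and $\Q$. This requires relative errors smaller than $p^{-1/2}$ in mean square. A bound of $p^{-1/2+o(1)}$, which just misses, holds throughout the critical window, and we use it on the few steps spent in large components. For small components, averaging over their positions gives a much smaller error.

\begin{proof}
If no $C_0$ worked, there would be a sequence of counterexamples with $p\to\infty$ and $\log p/n\to0$. It therefore suffices to prove the bound for large $p$ along any such sequence.

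\medskip\noindent\emph{The exploration.}
Stage one maintains a list of \emph{found} vertices $v_1,\dots,v_k$ with radii $t_+\ge r_1\ge\dots\ge r_k$. A \emph{block} is a maximal run of equal radii, and the last block is the \emph{top} block. We start with $v_1=1$, a \emph{root}, at radius $0$. The radius $u$ of the top block increases at unit speed. When it reaches the radius of the preceding block, the two blocks fuse. Vertices are appended to the list, with radius $0$, in two ways.
\begin{itemize}
\item If $U_{ij}=u$ for some $i$ in the top block and some unfound $j$, we record the edge $ij$ and its weight, and append $j$.
\item If $u$ reaches $t_+$, the current component is complete. We append the unfound vertex of smallest label as a new root.
\end{itemize}
The stage ends when every vertex has been found, and lasts at most $pt_+\le2$ units of time. It is Prim's algorithm in each component of $G(t_+)$. Its output is the minimal spanning forest of $G(t_+)$, which determines $\Dc$ up to level $t_+$.

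In stage two, the level $t$ increases from $t_+$ to $\tm$. We record only which components of $G(t)$ merge, and when.

Let $\Wc_s$ denote the record before time $s$. A \emph{candidate} is a pair $ij$ with $i$ in the top block and $j$ unfound, in stage one, or a pair in different components, in stage two. Under $\Q$, the weight of a candidate equals the current level $u$ with intensity $1/(1-u)$. Write $(1+x_{ij})/(1-u)$ for the corresponding intensity under $\Pr$, given $\Wc_s$.

We abort the exploration as soon as one of the following happens.
\begin{itemize}
\item[(S1)] A weight below $u_0$ is recorded, or there are more than $\log^2p$ blocks.
\item[(S2)] In stage one, more than $6p^{1-\delta}$ found vertices lie in components that have more than $L$ found vertices.
\item[(S3)] In stage two, it is false that exactly one component $\Gamma$ has more than $L$ vertices and that $|\Gamma|\ge p^{1-\delta}/2$; or $G(\tm)$ is disconnected.
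\end{itemize}
If it is not aborted, the record determines $\Dc$. By Lemma \ref{lem:Q}, $\Q(\text{abort})=O(1/p)$.

Let $\Psi(x)=\sqrt{1+x^2}-1$. This function is even, convex and $1$-Lipschitz. It satisfies $\Psi(x)\le x^2$, and $\Psi(ax)\le a^2\Psi(x)$ for $a\ge1$. On $[-1,\infty)$ it is comparable to $(\sqrt{1+x}-1)^2$. Let
\[
H=\int\sum_e\lambda_e^0\,\Psi(\lambda_e/\lambda_e^0-1)\,ds,
\]
where $e$ runs over the possible jumps of the record, $\lambda_e$ and $\lambda^0_e$ are their intensities under $\Pr$ and $\Q$, and the integral stops if we abort. We will show that
\begin{equation}\label{eq:goal}
\E H\prec p^{-\delta}.
\end{equation}
Lemma \ref{lem:hell} then bounds the total variation distance by $p^{-1/60+o(1)}$, which proves the theorem.

\medskip\noindent\emph{Stage one.}
Let $\Fc_s$ consist of the record and the positions of the found vertices. Define
\[
V_s=\bigcap_{l\le k}B(X_{v_l},r_l)^c,\qquad \mu_s=\mu(\cdot\mid V_s),\qquad h_s(y,u)=\frac{\sigma_{y,u}(V_s)}{\mu(V_s)}-1.
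\]
All that has been learned about an unfound point is that it lies in $V_s$. Given $\Fc_s$, the unfound points are therefore i.i.d.\ with law $\mu_s$, and
\[
1+x_{ij}=(1-u)\{1+\E[h_s(X_i,u)\mid\Wc_s]\}.
\]
Put $\tilde h_s=h_s\Ind\{\mu(V_s)\ge1/4\}$, so that $|\tilde h_s|\le3$. Replacing $h_s$ by $\tilde h_s$ changes $\E H$ negligibly. This follows from Lemma \ref{lem:first}(a), because $\Psi$ is Lipschitz and there are fewer than $p$ jumps.

No radius exceeds $t_+$, so the number of candidates, integrated over time, is at most $p^2t_+\le2p$. Hence stage one contributes to $\E H$ at most
\begin{equation}\label{eq:stage1}
\frac Cp+C\,\E\int\sum_{ij}\E[\tilde h_s(X_i,u)\mid\Wc_s]^2\,ds .
\end{equation}
Each level $u$ is passed at most once between two appended vertices. Thus a set of levels of negligible expected measure, such as $[0,u_0]$, contributes negligibly.

Consider first the times at which the current component has more than $L$ found vertices. By (S2), the integrated number of candidates at these times is at most $12p^{1-\delta}$. By Jensen's inequality and Lemma \ref{lem:first}(c), they contribute $\prec p^{1-\delta}\eta^2=p^{-\delta}$ to \eqref{eq:stage1}.

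For the other times we use Lemma \ref{lem:second}. We sum over at most $p$ roots, $L$ sizes of the current component, $L$ choices of $i$ within it and $p$ choices of $j$, and integrate over $u\le t_+$. The contribution is
\[
\prec p^2L^2t_+\cdot Lp^{-3/2}\prec p^{9\delta-1/2}=p^{-\delta}.
\]

\medskip\noindent\emph{Stage two.}
Fix $t$. Call a component \emph{small} if it has at most $L$ vertices and its minimal spanning tree has no weight below $u_0$. Until we abort, every component other than $\Gamma$ is small.

Let $I,I'$ be small components, with $i\in I$ and $j\in I'$. Reveal their weighted minimal spanning trees, which form a forest $\mathsf F$, and all positions outside $I\cup I'$. This information determines the record. By convexity, conditioning on it can only increase the expectation of $\Psi(x_{ij})$.

Given the outside positions, the density of the event that $I$ and $I'$ are components with forest $\mathsf F$ is the integral $Z$ of Lemma \ref{lem:forest}. Here $\chi$ requires each non-tree pair within a tree to exceed the largest weight on its tree path, and each pair from different trees to exceed $t$. The density of the same event together with $U_{ij}=t$ is the corresponding integral $Z^+$ for the tree $\mathsf F+ij$. The intensity is $Z^+/Z$. With $z$ as in Lemma \ref{lem:forest},
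\[
Z\,\Psi\Big(\frac{(1-t)Z^+}Z-1\Big)\le C\big(\sqrt{(1-t)Z^+}-\sqrt Z\big)^2\le C\,\frac{(Z^+-z)^2+(Z-z)^2+t^2z^2}z .
\]
By that lemma, the expectation of the right side is $\prec L^4p^{-2}z$, and $z\le2\E Z$. Integrating $\E Z$ over $\mathsf F$ and summing over $I,I',i,j$ gives at most $p^2$. Therefore
\begin{equation}\label{eq:ss}
\E\sum_{i,j\text{ in distinct small components}}\Psi(x_{ij})\prec L^4 .
\end{equation}

Next let $\bar x_i$ be the average of $x_{ij}$ over all $j\notin I$. Reveal the tree of $I$ and all positions outside $I$. The average intensity is then $\bar Z/Z$, in the notation of Lemma \ref{lem:forest}. The same calculation gives
\begin{equation}\label{eq:sa}
\E\sum_{i\text{ in a small component}}\Psi(\bar x_i)\prec L^4/p .
\end{equation}

We reach the giant by subtraction. Let $\bar x_{i\Gamma}$ be the average of $x_{ij}$ over $j\in\Gamma$. Then
\[
\bar x_{i\Gamma}=\frac p{|\Gamma|}\Big\{\frac{p-|I|}p\,\bar x_i-\frac1p\sum_{j\notin I\cup\Gamma}x_{ij}\Big\},
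\]
so the properties of $\Psi$ give
\begin{equation}\label{eq:sg}
|\Gamma|\,\Psi(\bar x_{i\Gamma})\le4p^\delta\Big\{p\,\Psi(\bar x_i)+\sum_{j\notin I\cup\Gamma}\Psi(x_{ij})\Big\}.
\end{equation}
The intensity of a merge is the sum of the intensities of its pairs. By Jensen's inequality and \eqref{eq:ss}--\eqref{eq:sg}, stage two contributes $\prec\tm p^\delta L^4\prec p^{13\delta-1}$ to $\E H$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Global null, necessity of the sample size}

Only the constant in the condition $n\ge C_0\log p$ can be improved. This is so even if one looks at the $p$-values alone.

\begin{thm}\label{thm:lower}
Under the global null, if $p\to\infty$ and $3\le n\le\frac13\log p$, then the total variation distance between $(P_1,\dots,P_{p-1})$ and a vector of independent uniform variables tends to $1$.
\end{thm}

\begin{proof}
Let $K=\lfloor p/8\rfloor$, and choose $t$ with $\binom p2t=K+p^{0.52}$, so that $pt\to1/4$. By pairwise independence, $G(t)$ has $K+p^{0.52}+O_P(\sqrt p)$ edges.

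Let $Y$ be the number of components of $G(t)$ that are triangles. The set $B(y,t)$ is a ball for the pseudometric $\arccos|\langle x,y\rangle|$. Since $\sin(\vartheta/2)\ge(\sin\vartheta)/2$, the ball of half the radius has measure at least $2^{-(d-1)}t$. Two points in that smaller ball form a triangle with its center. Hence
\[
\E Y\ge\binom p3t^2\,4^{-(d-1)}(1-3t)^{p-3}\ge cp^{0.53}.
\]
Resampling one point changes $Y$ by at most $2$ plus the sum of its old and new degrees. These degrees are $\mathrm{Binomial}(p-1,t)$, so $\operatorname{Var}Y=O(p)$ by the Efron--Stein inequality. The number of merges up to level $t$ is at most the number of edges minus $Y$. It is therefore less than $K$ with probability tending to one.

Counting paths shows that the expected number of connected pairs in $G(t)$ is at most $\sum_{l\ge1}p^{l+1}t^l=O(p)$. Consequently, with probability tending to one,
\[
\sum_{k\le K}-\log(1-P_k)=\sum_{k\le K}N_k(\Lambda_k-\Lambda_{k-1})\ge t\Big\{\binom p2-O_P(p)\Big\}=K+p^{0.52}-O_P(1).
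\]
For independent uniform variables the left side is $K+O_P(\sqrt p)$.
\end{proof}

\subsection{Global null, the statistic $T_k$}

Let $\theta(c)$ be the largest solution of $1-\theta=e^{-c\theta}$, and put $a(c)=\frac12\int_0^c(1-\theta(x)^2)\,dx$. The function $a$ increases continuously from $0$ to $1$. Define $\beta(0)=1$ and
\[
\beta(\alpha)=\frac{2\alpha}{c\,(1-\theta(c)^2)},\qquad\text{where }a(c)=\alpha\in(0,1).
\]
The function $\theta$ vanishes on $[0,1]$ and is strictly increasing afterwards. Hence $\beta(\alpha)=1$ for $\alpha\le1/2$, and $\beta(\alpha)>1$ for $\alpha>1/2$.

\begin{thm}\label{thm:T}
Assume the global null, with $p\to\infty$ and $\log p/n\to0$. Let $1\le k\le p-2$ and $k/p\to\alpha$. If $\alpha<1$, then $kT_k\dlim\Exp(\beta(\alpha))$. If $\alpha=1$, then $kT_k\to\infty$ in probability. Thus, for an arbitrary sequence of steps,
\[
kT_k\dlim\Exp(1)\quad\text{if and only if}\quad\limsup k/p\le\tfrac12 .
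\]
For fixed $K$, the statistics $T_1,\dots,T_K$ are asymptotically independent.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may work under $\Q$. With probability tending to one, every $\Lambda_k$ lies in $[p^{-3},2\tm]$, so every knot is of order $\sqrt{\log p/n}$ by Lemma \ref{lem:geom}. On this range $-\bar F'(r)/\bar F(r)=(1+o(1))nr$, by the Mills ratio bounds in \cite[Lemma 1]{gtt}. Integrating, and using \eqref{eq:E},
\begin{equation}\label{eq:T}
(1+o(1))\,\frac{\tilde\rho_k+\tilde\rho_{k+1}}{2\tilde\rho_k}\,T_k=\log\frac{\Lambda_{k+1}}{\Lambda_k}=\log\Big(1+\frac{E_{k+1}}{N_{k+1}\Lambda_k}\Big).
\end{equation}
The fraction on the left is at most $1$. It tends to $1$ whenever the right side is $O_P(1)$, because $n\tilde\rho_k^2\to\infty$.

We always have $N_j\ge\binom p2-\binom j2$. For fixed $k$, the right side of \eqref{eq:T} therefore converges, jointly in $k$, to $\log\{(E_1+\dots+E_{k+1})/(E_1+\dots+E_k)\}$. These variables are independent with laws $\Exp(1/k)$. If $k\to\infty$ and $\alpha=0$, the same bound gives $N_{k+1}\Lambda_k/k\to1$ in probability.

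For $\alpha>0$ we use the theorem of Erd\H os and R\'enyi \cite{er}. Under $\Q$, for fixed $c$, the graph $G(c/p)$ has $(1-a(c)+o_P(1))p$ components. Its largest component has $(\theta(c)+o_P(1))p$ vertices, and all others have $o_P(p)$. If $\alpha=a(c)<1$, it follows that $p\Lambda_k\to c$ and $N_{k+1}/\binom p2\to1-\theta(c)^2$. Hence $N_{k+1}\Lambda_k/k\to1/\beta(\alpha)$, and \eqref{eq:T} gives the claim.

If $\alpha=1$, then $N_{k+1}=o_P(p^2)$. In the sum $N_{k+1}\Lambda_k=\sum_{j\le k}E_jN_{k+1}/N_j$, the terms with $j\le(1-\eps)p$ contribute $o_P(p)$. The others contribute at most $(\eps+o_P(1))p$. So $N_{k+1}\Lambda_k=o_P(k)$, and $kT_k\to\infty$. The equivalence follows by passing to subsequences.
\end{proof}

Conjecture 1 of \cite{gtt} was not needed here, but it is true in their regime $\log p/n\to0$. As they observe, it suffices to show that
\[
\Pr\Big(\max_{i<j}\sqrt n\,|S_{ij}|<\sqrt{(4-b)\log p}\Big)
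\]
is negligible for fixed $b\in(0,4)$. This is the probability that $G(t)$ has no edge, where $t=p^{-2+b/2+o(1)}$ by Lemma \ref{lem:geom}. Split the variables into groups of size $\lceil2t^{-1/2}\rceil+1$. The number of edges inside a group has mean at least $2$, and variance at most its mean. It is therefore zero with probability at most $1/2$. The groups are independent, so the probability above is at most $2^{-p^{b/4+o(1)}}$.

\subsection{Null after signal selection}

Now let the covariance matrix $\Sigma$ be arbitrary and nonsingular. The \emph{true components} are the connected components of the graph of $\Sigma^{-1}$. Let $\Ac$ be the union of those with more than one vertex. Let $m$ be the number of steps after which each true component first lies within an estimated one. A \emph{noise step} is a step whose edge joins different true components. Every step after $m$ is a noise step.

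\begin{thm}\label{thm:signal}
Let $p\to\infty$ with $n\ge C_0\log p$, and let $K\ge1$ satisfy $K(|\Ac|+1)=o(p)$. Let $k^*$ be the index of the $K$th noise step.
\begin{itemize}
\item[(a)] Replacing the $P_k$ with $m<k\le k^*$ by fresh independent uniform variables changes the law of $(m\wedge k^*,P_1,\dots,P_{k^*})$ by $o(1)$ in total variation.
\item[(b)] Suppose also that $\log p/n\to0$, and that with probability tending to one there is no noise step among the first $m$. Then $kT_{m+k}\dlim\Exp(1)$ for every sequence $k\le K$.
\end{itemize}
\end{thm}

Part (a) makes no assumption on the strength of the signal or on the dependence within $\Ac$. Part (b) is the counterpart of Theorem 3 of \cite{gtt}, with $k$ and $|\Ac|$ allowed to grow.

\begin{proof}
Choose $K'>K$ with $K'\to\infty$ and $K'(|\Ac|+1)=o(p)$, and put $t=4K'/p^2$. The weight of a pair from different true components is uniform. The probability that some such pair meets $\Ac$ and has weight at most $t$ is therefore at most $|\Ac|pt\to0$. Off this event, $\Dc$ up to level $t$ is the disjoint union of the dendrogram of $\Ac^c$ and the dendrograms of the true components in $\Ac$.

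The dendrogram of $\Ac^c$ is independent of the variables in $\Ac$. By Theorem \ref{thm:main}, we may replace it by one with law $\Q$. By \eqref{eq:E}, that dendrogram makes $K'$ merges before level $t$ with probability tending to one. It suffices, then, to prove the theorem for the disjoint union. Part (b) follows from Theorem \ref{thm:T}, applied to $\Ac^c$.

For (a), condition on the variables in $\Ac$. In the disjoint union this fixes $\Lambda_m$. For $m<k\le k^*$, the gap $\Lambda_k-\Lambda_{k-1}$ is exponential given the past, with rate $N_k^0$ equal to the number of separated pairs in $\Ac^c$. Since $N_k^0\ge p^2/4$ and $0\le N_k-N_k^0\le p|\Ac|$, the conditional law of $P_k$ has Kullback--Leibler divergence $O(|\Ac|^2/p^2)$ from the uniform law. The total divergence is $O(K|\Ac|^2/p^2)=o(1)$, and Pinsker's inequality completes the proof.
\end{proof}

\section{Connection to clustering}\label{sec:cluster}

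As noted in \cite{gtt,tan}, $\Dc$ is the single-linkage dendrogram of the variables, with similarity $|S_{ij}|$. Theorem \ref{thm:main} thus calibrates every function of that tree at once, including its merge heights, its cluster sizes and any data-dependent cut. The null law of such a statistic can be simulated from independent weights, with error at most $p^{-1/100}$. In probabilistic terms, single linkage on $p$ random lines in $\mathbb R^d$ is the multiplicative coalescent, in total variation and through its critical window, once $d\ge C\log p$.

\section{Discussion}\label{sec:disc}

Sequential stopping rules such as ForwardStop \cite{forward,fithian} require null $p$-values that are independent and uniform. Theorem \ref{thm:main} supplies these along the whole path under the global null. Theorem \ref{thm:signal} supplies them for the first $o(p/|\Ac|)$ noise steps in the presence of signal.

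Several questions remain. We have not proved a whole-path theorem with signal. We have not determined the best constant between $1/3$ and $C_0$, and neither $C_0$ nor the exponent $1/100$ is optimized. Our theorem concerns which components merge and when, and does not describe every edge that carries out a merge. Finally, the proof relies on rotation invariance, so it does not cover general non-Gaussian data.

\appendix
\section{Supporting lemmas}

Throughout the Appendix the global null holds, $p\to\infty$ and $\log p/n\to0$.

\subsection{Bounds on caps}

Put $\kappa=\sqrt{\log p/d}$, $\tau=\kappa^{2/3}$ and $u_0=\bar F(\tau)$. Then $\tau\to0$, $\kappa=o(\tau)$ and $\tau^2=o(\kappa)$. Call $x$ and $y$ \emph{close} if $|\langle x,y\rangle|>2\tau$, and \emph{far} otherwise. Let $K_ug(y)=\sigma_{y,u}(g)$.

\begin{lemma}\label{lem:geom}
For fixed $b>0$, $\bar F(b\kappa)=p^{-b^2/2+o(1)}$. The level $u_0$ is negligible. The following hold uniformly in $x$, $y$, $u\ge u_0$ and $t\le\tm$.
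\begin{itemize}
\item[(a)] A point drawn from $\mu$ or from $\sigma_{y,u}$ is close to $x$ with negligible probability.
\item[(b)] If $x$ and $y$ are far, then $\sigma_{y,u}(B(x,t))\prec p^{-1}$ and $\mu(B(x,t)\cap B(y,t))\prec p^{-2}$.
\item[(c)] For fixed $q\ge2$, the operator $g\mapsto K_ug-\mu(g)$ has norm $o(1)$ on $L^q(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have the standard bound $\bar F(r)\le2e^{-dr^2/2}$. The density of $|S_{12}|$ is of order $\sqrt d\,(1-r^2)^{(d-3)/2}$. Integrating it over $[b\kappa,b\kappa+d^{-1/2}]$ gives the matching lower bound. The first two claims follow.

A draw from $\sigma_{y,u}$ has the form $w=\pm ry+\sqrt{1-r^2}\,\xi$, where $r\le\tau$ and $\xi$ is uniform on the unit sphere of $y^\perp$. Thus
\[
|\langle w,x\rangle|\le\tau|\langle x,y\rangle|+|\xi_1|,
\]
where $\xi_1$ is a coordinate of $\xi$, and $\Pr(|\xi_1|>v)\le2e^{-(d-1)v^2/2}$. This gives (a).

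If $w\in B(x,t)$, then $|\langle w,x\rangle|\ge(\sqrt2-o(1))\kappa$. When $x$ and $y$ are far, $\tau|\langle x,y\rangle|=o(\kappa)$. This gives the first bound in (b). The second follows by integrating the first over $u\le t$.

For (c), we use the Funk--Hecke formula and Laplace's integral for Gegenbauer polynomials \cite[Chapter 2]{ah}. They show that $K_u$ acts on spherical harmonics of degree $l$ as multiplication by $0$ if $l$ is odd, and by $\E(r+\mathrm i\sqrt{1-r^2}\,\xi_1)^l$ if $l$ is even. For $l\ge2$ this has modulus at most $\tau^2+1/(d-1)=o(1)$. That proves the case $q=2$. The norm on $L^\infty$ is at most $2$, and Riesz--Thorin interpolation gives the rest.
\end{proof}

Consider a forest with edge weights $w_e\ge u_0$. Its \emph{chain} $\mathbf y=(y_v)$ is obtained by drawing one root in each tree from $\mu$, and then drawing each child of $v$, along the edge $e$, from $\sigma_{y_v,w_e}$. By symmetry, the law of the chain does not depend on the choice of roots.

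\begin{lemma}\label{lem:forest}
Let $u_0\le t\le\tm$, and let $\mathbf y$ be the chain of a forest on $a\le2L$ vertices. Let $\chi$ be the indicator that $U(y_v,y_{v'})\ge c_{vv'}$ for all nonadjacent pairs, where the constants $c_{vv'}$ are at most $t$. Let $X_1,\dots,X_N$ be i.i.d.\ with law $\mu$, where $p/2\le N\le p$. Put
\[
B=\bigcup_vB(y_v,t),\qquad Z=\E_{\mathbf y}\Big[\chi\prod_{l\le N}\Ind\{X_l\notin B\}\Big],\qquad z=(1-t)^{aN}.
\]
If the forest is a tree with a marked vertex $i$, define $Z_j$ in the same way, but with $y_i$ drawn from $\sigma_{X_j,t}$, and with $B(y_i,t)$ omitted from $B$ in the factor $l=j$. Let $\bar Z=N^{-1}\sum_jZ_j$. Then
\[
\E(Z/z-1)^2\prec a^4p^{-2}\qquad\text{and}\qquad\E(\bar Z/z-1)^2\prec a^4p^{-2}.
\]
\end{lemma}

\begin{proof}
Consider any chain with $O(a)$ vertices, generated with parents before children. Let $R$ count the vertices that are close to an earlier one. By Lemma \ref{lem:geom}(a), $R$ is dominated by a binomial variable with $O(a)$ trials and negligible success probability. Hence
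\begin{equation}\label{eq:R}
\E[p^{CR};R\ge1]\text{ is negligible for every fixed }C.
\end{equation}
For a set $I$ of vertices and $N-2\le N'\le N$, put
\[
W=\Big\{1-\mu\Big(\bigcup_{v\in I}B(y_v,t)\Big)\Big\}^{N'}(1-t)^{-|I|N}.
\]
By Lemma \ref{lem:geom}(b), the union has measure between $(|I|-R)t-a^2p^{-2+o(1)}$ and $|I|t$. Also $(1-t)^{-N}\le p^4$. Therefore $W\le2p^{4R}$ always, and $W=1+O_\prec(a^2/p)$ when $R=0$. By the same lemma, the constraints on nonadjacent pairs all hold except with probability $\prec a^2/p$.

In $Z_j$, regard $X_j$ as an extra vertex $x$ of the chain, joined to $i$ with weight $t$, and include its constraints in $\chi$. Averaging over the $X_l$, the estimates above give
\[
\E Z/z,\quad \E Z_j/z,\quad \E Z_j^2/z^2\ =\ 1+O_\prec(a^2/p).
\]
For the last of these we use two copies of the tree joined to the same $x$. It remains to show that $\operatorname{Var}Z$ and $\operatorname{Cov}(Z_j,Z_{j'})$, for $j\ne j'$, are $\prec z^2a^4p^{-2}$.

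Take two independent copies of the chain, and mark the second with primes. Put $b=\mu(B)$, $b'=\mu(B')$ and
\[
\gamma=\frac{\mu(B\cap B')-bb'}{(1-b)(1-b')},\qquad
\alpha=\frac{b-\Ind\{x'\in B\}}{1-b},\qquad
\alpha'=\frac{b'-\Ind\{x\in B'\}}{1-b'} .
\]
Averaging over the $X_l$ again,
\[
\operatorname{Cov}(Z_j,Z_{j'})=z^2\,\E\big[\chi\chi'WW'\{(1+\alpha)(1+\alpha')(1+\gamma)^{N-2}-1\}\big],
\]
where $W=(1-b)^{N-1}/z$ and $W'=(1-b')^{N-1}/z$. The same formula holds for $\operatorname{Var}Z$, with $\alpha=\alpha'=0$ and all exponents equal to $N$.

Apply an independent uniform rotation to the second copy. This preserves the joint law and leaves $\chi\chi'WW'$ unchanged, while each of $\alpha,\alpha',\gamma$ averages to zero. We may therefore subtract the terms that are linear in $\alpha,\alpha',\gamma$ from the braces.

Let $R$ refer to the union of the two copies. The event $R\ge1$ contributes negligibly, by \eqref{eq:R}. On $R=0$ we have $WW'\le4$ and $N|\gamma|\prec a^2/p$, and what remains in the braces is at most
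\[
C\{|\alpha\alpha'|+(|\alpha|+|\alpha'|)N|\gamma|+N^2\gamma^2\}.
\]
Clearly $\E|\alpha|+\E|\alpha'|\prec a/p$. To bound $\E|\alpha\alpha'|$, generate the first copy, then $x'$, and then the rest of the second copy. The event $x'\in B$ has probability at most $at$. By Lemma \ref{lem:geom}(a,b), each later vertex falls in $B(x,t)$ with conditional probability $\prec1/p$, off a negligible event. So $\E|\alpha\alpha'|\prec a^2p^{-2}$, and the result follows.
\end{proof}

\subsection{Bounds on the vacant set}

The next two lemmas concern stage one of the exploration, run without aborting. A time is \emph{regular} if there are at most $\log^2p$ blocks.

\begin{lemma}\label{lem:first}
\begin{itemize}
\item[(a)] Off a negligible event, $\mu(V_s)\ge1/4$ for all $s$.
\item[(b)] Fix $q\ge2$. Let $M(u)$ be the supremum of $\|h_s(\cdot,u)\|_{L^q(\mu)}$ over regular times $s$, and let $M=p\int_0^{t_+}M(u)\,du$. Then $M\prec\eta$, and $M(u)\prec\eta$ uniformly in $u\in[u_0,t_+]$.
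\item[(c)] Fix a label $i$, and let $u$ be uniform on $[0,t_+]$ and independent of the data. Then $\sup_s|h_s(X_i,u)|\prec\eta$, where the supremum is over the regular times at which $i$ lies in the top block and that block has radius $u$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three kinds of test measure $\nu$: the measure $\mu$, a measure $\sigma_{y,u}$ with $y$ deterministic, and a measure $\sigma_{X_i,u}$. Here $u\ge u_0$ is fixed. In the third case we add $X_i$ to $\Fc_s$, we do not count $i$ among the unfound vertices, and we let $V_s^\circ$ be $V_s$ with the cap of $i$ not removed. In the other cases $V_s^\circ=V_s$. In every case, Lemma \ref{lem:geom} gives
\begin{equation}\label{eq:onecap}
\nu(B(X_l,t_+))\prec1/p
\end{equation}
for each label $l$, other than $i$ in the third case. The same holds if $X_l$ is replaced by a point whose conditional density is at most $4$.

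\medskip\noindent\emph{A quantity that is nearly conserved within a block.}
Let $f_s$ be the number of unfound vertices, and let $s_j$ be the time at which $v_j$ is appended. For $t\le t_+$ define
\[
\Theta_s(t)=\int_{V_s^\circ}\{1-\mu_s(B(x,t))\}^{f_s}\,\nu(dx),\qquad
Y_j(t)=\nu\Big(V^\circ_{s_j}\setminus\bigcup_{l\text{ unfound at }s_j}B(X_l,t)\Big).
\]
Given $\Fc_{s_j}$, the variable $Y_j(t)$ is a function of at most $p$ independent points, and has mean $\Theta_{s_j}(t)$. Resampling one point changes it by at most the $\nu$-measure of the old and new caps. On the event $\mu(V_{s_j})\ge1/4$, Burkholder's inequality and \eqref{eq:onecap} give
\[
Y_j(t)-\Theta_{s_j}(t)\prec\sqrt p\cdot p^{-1}=\eta .
\]
Take $j=1$, $\nu=\mu$ and $t=t_+$. We find that $V^{\rm all}=\bigcap_{l\le p}B(X_l,t_+)^c$ has measure $e^{-1}+o(1)$, off a negligible event. Since $V_s\supseteq V^{\rm all}$, this proves (a). From now on we work on the event in (a).

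The function $Y_j$ is monotone and $\Theta_{s_j}$ is $4p$-Lipschitz. A grid of mesh $p^{-2}$ therefore shows that
\[
\Delta_j=\Ind\{\mu(V_{s_j})\ge1/4\}\,\sup_t|Y_j(t)-\Theta_{s_j}(t)|\prec\eta .
\]
By Doob's inequality, $\max_j\sup_s\E[\Delta_j\mid\Fc_s]\prec\eta$. We compute conditional expectations by integrating the unfound points against $\mu_s$, so that they are defined for all $s$ and $t$ simultaneously.

Suppose that at time $s$ the vertex $v_j$ is the first vertex of a block of radius $t$. Suppose also that this block is the top block, or that the vertex after it has just been appended. The radii of the earlier vertices have then not changed since $s_j$. So $\E[Y_j(t)\mid\Fc_s]$ differs from $\Theta_s(t)$ only through the caps of $v_j$ and of the newly appended vertex. By \eqref{eq:onecap},
\begin{equation}\label{eq:cons}
\Theta_s(t)=\Theta_{s_j}(t)+O_\prec(\eta),
\end{equation}
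uniformly over all such $j$ and $s$.

\medskip\noindent\emph{Telescoping over blocks.}
Fix a regular time $s$. Let its blocks have sizes $n_1,\dots,n_J$ and radii $t_1>\dots>t_J$, and put $t_{J+1}=0$. For $0\le b<J$, let $s(b)$ be the time at which the first vertex of block $b+1$ was appended, and let $s(J)=s$. All these times are regular. Define
\[
z_b=\prod_{c\le b}(1-t_c)^{n_c},\qquad
\Phi_b(t)=\frac{\Theta_{s(b)}(t)}{z_b(1-t)^{f_{s(b)}}},\qquad
\psi_b(x,t)=\Big\{\frac{1-\mu_{s(b)}(B(x,t))}{1-t}\Big\}^{f_{s(b)}}.
\]
The denominators of the $\Phi_b$ lie in $[1/4,1]$. We have $\Phi_0\equiv1$ and $\Phi_J(0)=\nu(V^\circ_s)/z_J$. Since $f_{s(b-1)}=f_{s(b)}+n_b+O(1)$, equation \eqref{eq:cons} gives $\Phi_b(t_b)=\Phi_{b-1}(t_b)+O_\prec(\eta)$. Summing over the $J\le\log^2p$ blocks, we obtain, uniformly in $s$,
\begin{equation}\label{eq:tele}
\frac{\nu(V_s^\circ)}{z_J}=1+\nu(g_s)+O_\prec(\eta),\qquad
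g_s(x)=\sum_{b=1}^J\frac{\Ind\{x\in V^\circ_{s(b)}\}}{z_b}\{\psi_b(x,t_{b+1})-\psi_b(x,t_b)\}.
\end{equation}

\medskip\noindent\emph{Proof of (b).}
The function $g_s$ is the same for $\nu=\mu$ and for $\nu=\sigma_{y,u}$. Since $\partial_t\mu_s(B(x,t))=1+h_s(x,t)$, we have
\[
|\partial_t\psi_b(x,t)|\le C\{p|h_{s(b)}(x,t)|+1\}.
\]
The intervals $(t_{b+1},t_b)$ are disjoint, so $\|g_s\|_q\le C(M+1/p)$. Subtracting \eqref{eq:tele} for the two test measures gives
\[
|h_s(y,u)|\le4|K_ug_s(y)-\mu(g_s)|+\mathcal E(y,u).
\]
Here $\mathcal E$ does not depend on $s$, is bounded by a power of $p$, and satisfies $\mathcal E(y,u)\prec\eta$ uniformly. By Fubini's theorem, $\|\mathcal E(\cdot,u)\|_q\prec\eta$, and the same holds for the average of this norm over $u\in[u_0,t_+]$. Lemma \ref{lem:geom}(c) now yields
\[
M(u)\le o(1)\,(M+1/p)+\|\mathcal E(\cdot,u)\|_q,\qquad u\ge u_0 .
\]
Integrate over $u$, using $pt_+\le2$, and $M(u)\le3$ for $u<u_0$. The term $o(1)M$ is absorbed on the left, so $M\prec\eta$. The last display then gives $M(u)\prec\eta$.

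\medskip\noindent\emph{Proof of (c).}
Let $D(x)$ be the supremum of $p|\mu_s(B(x,t))-t|$ over regular $s$ and $t\le t_+$. For each $(s,t)$ this expression has $L^q$ norm at most $M$. It is $O(p^2)$-Lipschitz in $(s,t)$, because $\mu(V_s)$ decreases at rate at most $p$. A net of mesh $p^{-3}$ has $O(p^5)$ points, and so
\[
\|D\|_q\le Cp^{5/q}M+C/p.
\]
Since $q$ is arbitrary, $\|D\|_q\prec\eta$ for every $q$. Moreover $\int_0^1\sigma_{X_i,u}(D)^q\,du\le\|D\|_q^q$. Hence $\sigma_{X_i,u}(D)\prec\eta$ when $u$ is uniform on $[0,t_+]$.

For every test measure we have $|\psi_b-1|\le CD$, and thus $|g_s|\le CJD$. When $i$ has radius $u$, we have $\sigma_{X_i,u}(V_s)=\sigma_{X_i,u}(V_s^\circ)$. Comparing \eqref{eq:tele} for $\nu=\sigma_{X_i,u}$ and for $\nu=\mu$ proves (c).
\end{proof}

\begin{lemma}\label{lem:second}
Fix $k\le p$, $1\le l\le a\le L$ and $u\in[u_0,t_+]$. Let $A$ be the event that $v_k$ is a root and that, at some time $s$, the following holds: the current component is that of $v_k$, it has $a$ found vertices, and its $l$th vertex $i$ lies in the top block, which has radius $u$. Then, uniformly in these choices,
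\[
\E\big[\Ind_A\,\E[\tilde h_s(X_i,u)\mid\Wc_s]^2\big]\prec Lp^{-3/2}.
\]
\end{lemma}

\begin{proof}
We work on the event that $v_k$ is a root. Let $\Fc^*$ be the information available just before its position is revealed. Let $V$, $\pi$ and $h$ be the values of $V_s$, $\mu_s$ and $h_s$ at that time. Let $f$ be the number of unfound vertices, including $v_k$. Put $D^*(y)=p\int_0^{t_+}|h(y,w)|\,dw$.

By Lemma \ref{lem:first}, we may assume that $\mu(V)\ge1/4$, and both $h(\cdot,u)$ and $D^*$ are $\prec\eta$ in every $L^q(\mu)$. Fix a small $\eps>0$ and put $\eta'=p^\eps\eta$.

\medskip\noindent\emph{The average of $h$ is of second order.}
Let $t=t_+$. Let $Z_1$ and $Z_2$ be the integrals of Lemma \ref{lem:forest}, with $N=p$, for a single vertex and for a single edge of weight $u$. They are within $O_\prec(1/p)$ in $L^2$ of $(1-t)^p$ and $(1-t)^{2p}$. Therefore
\begin{equation}\label{eq:Z12}
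\big\|\E[Z_2\mid\Fc^*]-\E[Z_1\mid\Fc^*]^2\big\|_2\prec1/p .
\end{equation}
Put $c_*=(1-t)^f\mu(V)\ge1/16$, and
\[
\phi(x)=\Big\{\frac{1-\pi(B(x,t))}{1-t}\Big\}^f-1,
\]
so that $|\phi|\le CD^*$. Every found vertex has radius $t$, and so $\E[Z_1\mid\Fc^*]=c_*\{1+\pi(\phi)\}$. The endpoints of an edge of weight $u$ are far, so Lemma \ref{lem:geom}(b) gives
\begin{align*}
\E[Z_2\mid\Fc^*]&=c_*^2\iint\{1+\phi(x)\}\{1+\phi(y)\}\frac{\Ind_V(x)}{\mu(V)}\,\sigma_{y,u}(dx)\,\pi(dy)+O_\prec(1/p)\\
&=c_*^2\{1+\pi(h(\cdot,u))+2\pi(\phi)\}+O_\prec(1/p).
\end{align*}
In the second line we used symmetry, and bounded the quadratic terms by Cauchy--Schwarz. The terms in $\pi(\phi)$ cancel in \eqref{eq:Z12}, leaving
\begin{equation}\label{eq:mean}
\E\big[\pi(h(\cdot,u))^2\big]\prec p^{-2}.
\end{equation}

\medskip\noindent\emph{The record says little about one position.}
Let $\mathsf H$ be the record of the component of $v_k$, up to the time at which it is complete or has $L+1$ found vertices. Let $y$ be the position of its $l$th vertex, or an independent draw from $\pi$ if there is no such vertex.

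The record $\mathsf H$ specifies a labelled tree on $b\le L+1$ vertices, with weights $w_e$ and final radii $r_v$. Its $\Q$-density with respect to $\prod dw_e$ is at least $(1-b^2t_+)\prod_v(1-r_v)^{f-b}$. Under $\Pr$, given $\Fc^*$, the joint density of $\mathsf H$ and the positions is at most
\[
\prod_v\frac{\Ind_V(y_v)}{\mu(V)}\cdot\Big\{1-\pi\Big(\bigcup_vB(y_v,r_v)\Big)\Big\}^{f-b},
\]
with respect to $\prod dw_e$ times the law of the chain.

Call the positions \emph{good} if they are pairwise far, if $D^*(y_v)\le\eta'$ for all $v$, and if $|h(y_v,w_e)|\le\eta'$ whenever $v$ is an endpoint of the tree edge $e$. For unfound labels $j$ and $j'$, the pair $(X_j,U_{jj'})$ has conditional density at most $16$. By Lemma \ref{lem:first}(b) and a union bound, the positions are good off a negligible event.

For good positions, Lemma \ref{lem:geom}(b) gives
\[
\pi\Big(\bigcup_vB(y_v,r_v)\Big)\ge\sum_vr_v-b\eta'/p-b^2p^{-2+o(1)} .
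\]
The last factor of the density is then at most $(1+CL\eta')\prod_v(1-r_v)^{f-b}$. Root the chain at the $l$th vertex, and integrate out the other positions, starting from the leaves. Each integration contributes a factor of at most $1+\eta'$.

Hence the conditional law of $(\mathsf H,y)$, restricted to good positions, is at most $1+CL\eta'$ times the product of the $\Q$-law of $\mathsf H$ and $\pi$. The expected total variation distance between the conditional law and this product is therefore at most $CL\eta'$.

\medskip\noindent\emph{Conclusion.}
Let $g=h(\cdot,u)\Ind\{|h(\cdot,u)|\le\eta'\}$. Since $|g|\le\eta'$, the total variation bound gives
\[
\E\big[\{\E[g(y)\mid\Fc^*,\mathsf H]-\pi(g)\}^2\big]\le CL\eta'^3 .
\]
By \eqref{eq:mean}, $\E[\pi(g)^2]\prec p^{-2}$. On $A$, the set $V_s$ is $V$ with at most $L$ caps removed. Lemma \ref{lem:geom}(b) therefore gives $\tilde h_s(X_i,u)=g(y)+O_\prec(L/p)$. Finally, $A$ and the record at time $s$ are determined by $(\Fc^*,\mathsf H)$. By Jensen's inequality, the expectation in the lemma is at most
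\[
CL\eta'^3+L^2p^{-2+o(1)}.
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Bounds relating to the comparison model}

The next proof describes all levels of the multiplicative coalescent through one ordering of the vertices and one random walk. This idea is taken from Broutin and Marckert \cite{bm} and Limic \cite{limic}.

\begin{lemma}\label{lem:Q}
Under $\Q$, the exploration is aborted with probability $O(1/p)$.
\end{lemma}

\begin{proof}
A weight below $u_0$ occurs with negligible probability. A union bound over cuts shows that $G(\tm)$ is disconnected with probability $O(1/p)$.

While $k$ vertices have been found, the total hazard of recording an edge is $p-k$ times the increase in $\sum_i\ell(r_i)$. So during step $k$ this sum increases by $\xi_k/(p-k)$, with $\xi_k$ i.i.d.\ $\Exp(1)$, unless the radius reaches $t_+$ first.

\medskip\noindent\emph{The number of blocks.}
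Consider the current component at the end of a step. The partial sums of the $\ell(r_i)$ over that component form a concave function. This function lies above the walk with increments $\xi_k/(p-k)$ started at the root, because radii only increase. It touches the walk at the end of each block. So the blocks are the faces of the least concave majorant of the walk.

At a corner of this majorant, every average of increments immediately to the left exceeds every average immediately to the right. Since $1/(p-k)$ is increasing, the same is then true of the increments $\xi_k$. The number of faces is therefore at most that for the walk with increments $\xi_k$.

By Sparre Andersen's theorem \cite{sa}, for a walk of $b$ continuous i.i.d.\ steps, the number of faces is distributed as a sum of independent $\mathrm{Bernoulli}(1/j)$ variables, $1\le j\le b$. It exceeds $\log^2p-2$ with negligible probability. A union bound over the first and last step disposes of (S1). The two extra blocks allow for the completed components and the newest vertex.

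\medskip\noindent\emph{The component sizes.}
Run the exploration with $t_+$ replaced by $1$. Let $w_k$ be the weight recorded in step $k$, and let $A_k=\sum_{j\le k}\xi_j/(p-j)$. The components of $G(t)$ are the intervals into which the list is divided by the \emph{cuts}, which are the indices $j$ with $w_j>t$. Put $\lambda=\ell(t)$. From the description of the radii:
\begin{itemize}
\item if $j$ is a cut, then $A_j>j\lambda$;
\item if a component begins at position $j+1$ and contains position $k+1$, then $A_k-A_j\le(k-j)\lambda$.
\end{itemize}
Off a negligible event, the average of the $\xi_k$ over every interval of length at least $L/3$ is within $\gamma=L^{-1/2}\log p=o(p^{-\delta})$ of $1$. We work on this event, with any $t\ge t_+$.

If $j\ge L$ is a cut, splitting the sum $A_j$ into two halves gives
\begin{equation}\label{eq:cut}
\lambda<\frac{1+\gamma}{p-j}\Big(1-\frac j{5p}\Big).
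\end{equation}
Since $\lambda\ge t_+$, this forces $j\ge p^{1-\delta}$. So the component containing position $L$ has at least $p^{1-\delta}/2$ vertices. Earlier components have fewer than $L$. If a later component began at $j+1$ and had more than $L$ vertices, we would have $\lambda\ge(1-\gamma)/(p-j)$, which contradicts \eqref{eq:cut}. This disposes of (S3).

Finally take $t=t_+$ and $k=\lceil5p^{1-\delta}\rceil$. For $j<L$, splitting into halves gives
\[
A_k-A_j\ge\frac{(1-\gamma)(k-j)}p\Big(1+\frac k{4p}\Big)>(k-j)\lambda .
\]
The large component thus has at most $k$ vertices, which disposes of (S2).
\end{proof}

The last lemma is a form of the Hellinger process bound of Kabanov, Liptser and Shiryaev \cite{kls}. We include the short proof.

\begin{lemma}\label{lem:hell}
With $H$ as in the proof of Theorem \ref{thm:main}, the total variation distance between the laws of $\Dc$ under $\Pr$ and $\Q$ is at most $C(\E H)^{1/3}+\Q(\text{abort})$.
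\end{lemma}

\begin{proof}
Let $\mathcal H_s=\frac12\int_0^s\sum_e(\sqrt{\lambda_e}-\sqrt{\lambda_e^0})^2$. Until we abort, $\mathcal H_s\le CH$. Stop the record when we abort or when $\mathcal H$ reaches $\eps$.

The record has boundedly many jumps. Its density is the product of the intensities at its jumps, times $\exp(-\int\sum_e\lambda_e)$. Hence, for the stopped record,
\[
\sqrt{d\Pr\,d\Q}=e^{-\mathcal H}\,d\mathbb M,
\]
where $\mathbb M$ is the probability law with intensities $\sqrt{\lambda_e\lambda_e^0}$. The Hellinger affinity of the stopped laws is therefore at least $e^{-\eps}$, and their total variation distance is at most $\sqrt{2\eps}$.

The $\Pr$-probability of stopping early is at most $C\E H/\eps+\Q(\text{abort})+\sqrt{2\eps}$. Otherwise the stopped record determines $\Dc$. Taking $\eps=(\E H)^{2/3}$ completes the proof.
\end{proof}

\end{document}
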